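\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\def\ddiv{\operatorname{div}}
\def\Der{\operatorname{Der}}
\def\tr{\operatorname{tr}}
\def\lcf{\lbrack\! \lbrack}
\def\rcf{\rbrack\! \rbrack}
\def\A{{\bf A}}
\def\X{{\mathfrak X}}
\def\R{{\mathbb R}}
\def\p{\partial}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}

\title{Divergence operators and generators of square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosmann-Schwarzbach and Monterde showed that a divergence operator
yields a generator of any odd Poisson bracket. We ask when there is a
generator of square $0$. On a smooth supermanifold there is always one
after a single odd Casimir variable has been adjoined. Without that
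variable, all odd Poisson brackets on a given supermanifold of
dimension $m|n$ have one if and only if $n\le 1$, or $m=0$ and
$n\le 3$. We also settle, for arbitrary graded commutative algebras,
the conjecture of the same authors that a divergence operator extends
uniquely to a generator of the Krasil'shchik-Schouten bracket. A
canonical extension always exists, but uniqueness can fail.
\end{abstract}

\maketitle

\section*{Introduction}

The quantization scheme of Batalin and Vilkovisky \cite{BV} uses an
odd Poisson bracket together with a second-order operator $\Delta$
which generates the bracket and satisfies $\Delta^2=0$. These data make
the algebra of functions a BV-algebra. Kosmann-Schwarzbach and Monterde
\cite[Theorem 1.2]{KSM} proved that half the divergence of the
hamiltonian derivation, with a suitable sign, is always a generator. In
particular, every odd Poisson bracket on a smooth supermanifold has
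generators. Their theorem does not provide one of square $0$.

Generators of square $0$ are known to exist for odd symplectic
supermanifolds, by the work of Schwarz \cite{Sc}, and for the brackets
defined by Lie algebroids, by that of Koszul \cite{Kz} and Xu \cite{X}.
For general brackets, Khudaverdian and Voronov described all generators
and the equations that express $\Delta^2=0$ \cite{KV2}. They also
introduced a modular class, which obstructs $\Delta^2=0$ when $\Delta$
comes from a berezinian volume \cite{KV1}, and Khudaverdian and Peddie
\cite{KP} found brackets for which this class is nonzero. There are
counterexamples to existence over singular algebras (see \cite{KR} and
\cite{Hu}), but we know of no earlier example of a smooth odd Poisson
supermanifold with no generator of square $0$.

Our first result strengthens the theorem of \cite{KSM}: {\it the product
of any odd Poisson supermanifold with $\R^{0|1}$ has a generator of
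square $0$}, given by an explicit formula (Theorem \ref{stable} and
Corollary \ref{stablecor}). It follows that the modular class is not an
obstruction once all generators are allowed. One may then hope that the
factor $\R^{0|1}$ is superfluous, so that every odd Poisson
supermanifold would be a BV-supermanifold. Our main result, Theorem
\ref{main}, disproves this and determines exactly where it holds:

\smallskip
\noindent{\it On a given smooth supermanifold of dimension $m|n$, every
odd Poisson bracket has a generator of square $0$ if and only if
$n\le1$, or $m=0$ and $n\le3$.}
\smallskip

The article \cite{KSM} ends with the conjecture that a divergence
operator on a graded algebra extends, in a unique way, to a generator
of the bracket defined by Krasil'shchik \cite{Kr} on the skew-symmetric
multiderivations. Vallejo \cite{V} constructed the extension for
supermanifolds. There, multiderivations are sums of products of
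derivations, and the constructions of Huebschmann \cite{Hu} and of
Cattaneo, Fiorenza and Longoni \cite{CFL} also concern such products.
For Frobenius algebras, see \cite{ZVZ}. We make no assumption on the
algebra. {\it The extension always exists, and it is unique if it is
required to anticommute with the interior products} (Theorem
\ref{conj}). {\it Without that requirement uniqueness is false, and a
divergence operator of curvature $0$ may have no extension of square
$0$} (Theorem \ref{fifty}).

\smallskip

Section \ref{s1} recalls what we need about generators and treats the
adjunction of an odd variable. It also shows, by a short example, that
Xu's theorem fails as soon as a coordinate of degree $2$ is allowed
(Proposition \ref{Ngraded}). Section \ref{s2} contains the proof of the
main theorem. The positive cases are in Section \ref{low}, the
counterexamples in dimension $0|n$ in Section \ref{odd}, and those with
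$m\ge1$ in Section \ref{mixed}. Section \ref{s3}, which is independent
of Section \ref{s2}, deals with the conjecture.

\smallskip

Sign conventions are those of \cite{KSM}. Algebras are associative,
unital and graded commutative, over a field $\Bbbk$ of characteristic
$0$. Supermanifolds $(M,{\mathcal A})$ are real, smooth, paracompact
and nonempty. We write $|f|$ for the degree of a homogeneous element
and $[~,~]$ for graded commutators, and we identify a function with the
operator of left multiplication by it. Derivatives in odd variables act
from the left.

\section{Generators of square $0$ on odd Poisson algebras}\label{s1}

\subsection{Generators and divergence operators}
An {\it odd Poisson bracket} on a ${\mathbb Z}_2$-graded algebra $\A$
is an odd bilinear operation $\lcf~,~\rcf$ which is a graded Lie
bracket for the reversed parity, and for which each
$X_f=\lcf f,\,\cdot\,\rcf$ is a derivation of the product. We call $f$
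a {\it Casimir} if $X_f=0$. A {\it generator} is an odd linear operator
$\Delta$ such that
\begin{equation}\label{gen}
\lcf f,g\rcf=(-1)^{|f|}\bigl(\Delta(fg)-(\Delta f)g
-(-1)^{|f|}f\,\Delta g\bigr),
\end{equation}
that is, $X_f=(-1)^{|f|}([\Delta,f]-\Delta f)$. If $\Delta$ is one
generator, the others are the operators $\Delta+X$, where $X$ is any
odd derivation of the product.

A {\it divergence operator} is a linear map $\ddiv:\Der\A\to\A$ of
degree $0$ satisfying
\begin{equation}\label{div}
\ddiv(fD)=f\ddiv D+(-1)^{|f||D|}D(f).
\end{equation}
Its {\it curvature} is
$$
{\mathcal R}^{\ddiv}(D_1,D_2)=\ddiv[D_1,D_2]-D_1(\ddiv D_2)
+(-1)^{|D_1||D_2|}D_2(\ddiv D_1),
$$
and we say that $\ddiv$ is {\it flat} when ${\mathcal R}^{\ddiv}=0$.
We shall use three known facts. For the first, see \cite[\S1]{Kz} or
\cite[\S3]{KV2}. The other two are Lemma 1.1, and Theorem 1.2 with
Corollary 1.4, of \cite{KSM}.

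\begin{lemma}\label{known}
{\rm (i)} Let $\Delta$ be an odd differential operator of order $\le2$
with $\Delta1=0$. If $\Delta^2$ has order $\le2$, then \eqref{gen}
defines an odd Poisson bracket.

{\rm (ii)} A generator $\Delta$ is a derivation of the bracket if and
only if $\Delta^2$ is a derivation of the product.

{\rm (iii)} For any divergence operator,
\begin{equation}\label{lap}
\Delta f=(-1)^{|f|}\tfrac12\ddiv X_f
\end{equation}
is a generator. If $\ddiv$ is flat, it is a derivation of the bracket.
\end{lemma}

By (ii), a generator of square $0$ maps Casimirs to Casimirs.

Every supermanifold has a flat divergence operator. Indeed, a partition
of unity provides local berezinian volumes that agree up to sign on
overlaps. Their divergence operators are flat
\cite[Propositions 2.2 and 2.3]{KSM} and do not depend on the sign.

\subsection{Adjoining an odd Casimir}
Let $\A[\tau]=\A\oplus\tau\A$, where $\tau$ is odd, and extend the
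bracket of $\A$ so that $\tau$ is a Casimir. A homogeneous operator $T$
on $\A$ is extended by $T(\tau f)=(-1)^{|T|}\tau\,Tf$. In this way
derivations extend to derivations, and generators to generators.

\begin{theorem}\label{stable}
The bracket of $\A[\tau]$ has a generator of square $0$ if and only if
the bracket of $\A$ has a generator $\Delta$ which is a derivation of
that bracket. For any such $\Delta$, and in particular for the operator
\eqref{lap} of a flat divergence operator,
\begin{equation}\label{tilde}
\widetilde\Delta=\Delta+\p_\tau-\tau\Delta^2
\end{equation}
is a generator of square $0$ on $\A[\tau]$.
\end{theorem}

\noindent{\it Proof.}
By Lemma \ref{known}(ii), $\p_\tau-\tau\Delta^2$ is an odd derivation,
so $\widetilde\Delta$ is a generator. The operator $\Delta$
anticommutes with $\p_\tau$ and with $\tau\Delta^2$, and
$(\p_\tau-\tau\Delta^2)^2=-\Delta^2$. Hence $\widetilde\Delta^2=0$.

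Conversely, a generator $\Delta'$ of square $0$ on $\A[\tau]$ is a
derivation of the bracket. The inclusion $j:\A\to\A[\tau]$ and the
evaluation $\epsilon:\A[\tau]\to\A$ at $\tau=0$ preserve products and
brackets, and $\epsilon j$ is the identity. Therefore
$\epsilon\Delta'j$ is both a generator and a derivation of the bracket
of $\A$. \qed

\begin{corollary}\label{stablecor}
The product of any odd Poisson supermanifold with $\R^{0|1}$, the
latter carrying the zero bracket, has a generator of square $0$.
\end{corollary}

\noindent{\it Remark.}
Generators that are derivations of the bracket are the ``quasi BV
structures'' of Schechtman \cite{Sch}. The correction in \eqref{tilde}
has the familiar form of a Koszul matrix factorization. Merkulov
\cite{Me} also adjoins odd variables, in order to pass from a different
kind of quasi-BV structure, attached to a group action, to a homotopy
BV structure.

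\medskip

\noindent{\it Remark.}
The modular class of \cite{KV1} is the class of $\Delta^2$ modulo
hamiltonian vector fields, where $\Delta$ is given by \eqref{lap} for a
berezinian volume. If $\Delta^2=X_{f+\tau g}$ on the product with
$\R^{0|1}$, then setting $\tau=0$ gives $\Delta^2=X_f$. So a nonzero
modular class stays nonzero on the product. Applied to the examples of
\cite{KP}, Corollary \ref{stablecor} thus gives BV-supermanifolds with
nonzero modular class.

\subsection{An example with a ${\mathbb Z}$-grading}
The variable $\tau$ is needed even for Gerstenhaber algebras in the
classical sense. The next example combines two brackets of the type
considered in \cite{KP}.

\begin{proposition}\label{Ngraded}
The free graded commutative algebra on three elements
$\theta,\sigma_1,\sigma_2$ of degree $1$ and one element $u$ of degree
$2$ carries an odd Poisson bracket of degree $-1$ with no generator of
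square $0$.
\end{proposition}

\noindent{\it Proof.}
Let $N_i=\sigma_i\p_{\sigma_i}$, so that $N_i^2=N_i$, and set
$$
\Delta_0=N_1(\p_\theta+\theta\p_u)+2N_2(\p_\theta-\theta\p_u).
$$
Then $\Delta_0^2=(N_1-4N_2)\p_u$ has order $2$, so $\Delta_0$ generates
an odd Poisson bracket. Odd derivations of this algebra have no
component of degree less than $-1$. If a generator has square $0$, so
does its component of degree $-1$, which has the form
$$
\Delta=\Delta_0+c\,\p_\theta+c_1\p_{\sigma_1}+c_2\p_{\sigma_2}
+(a\theta+a_1\sigma_1+a_2\sigma_2)\p_u,
$$
with scalar coefficients. From $\Delta^2(\theta\sigma_1)=c_1$ and
$\Delta^2(\theta\sigma_2)=2c_2$ we get $c_1=c_2=0$. For
$w=\sigma_1^{\epsilon_1}\sigma_2^{\epsilon_2}$ with
$\epsilon_i\in\{0,1\}$, we then have
$$
\Delta^2(uw)=(a+\epsilon_1-2\epsilon_2)(c+\epsilon_1+2\epsilon_2)\,w.
$$
Each of the two factors vanishes for at most one of the four pairs
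$(\epsilon_1,\epsilon_2)$, so $\Delta^2\ne0$. \qed

\section{Generators of square $0$ on supermanifolds}\label{s2}

\begin{theorem}\label{main}
For a supermanifold $(M,{\mathcal A})$ of dimension $m|n$, the
following are equivalent:
\begin{itemize}
\item every odd Poisson bracket on $(M,{\mathcal A})$ has a generator
of square $0$;
\item $n\le1$, or $m=0$ and $n\le3$.
\end{itemize}
In all other dimensions, there is a bracket without such a generator
whose support lies in any prescribed nonempty open subset of $M$.
\end{theorem}

For $n=0$ the bracket vanishes and we take $\Delta=0$. For $m=0$ the
base is discrete, and its points can be treated separately. The theorem
therefore follows from Propositions \ref{n1}, \ref{n3}, \ref{n4} and
\ref{m1} below.

\subsection{The dimensions $m|1$, $0|2$ and $0|3$}\label{low}

\begin{proposition}\label{n1}
In dimension $m|1$, the generator \eqref{lap} defined by any flat
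divergence operator has square $0$.
\end{proposition}

\noindent{\it Proof.}
Take a chart with odd coordinate $\theta$. For functions $f$ of the
even coordinates, write $\Delta f=\theta\,Gf$ and $\Delta(\theta f)=Vf$,
where $G$ and $V$ are differential operators and $G1=0$. Then
$$
\Delta^2f=VGf,\qquad \Delta^2(\theta f)=\theta\,GVf.
$$
By \eqref{gen}, $Vf=(\Delta\theta)f-Yf$, where $Y$ is the vector field
$f\mapsto\lcf\theta,f\rcf$ on the base.

By Lemma \ref{known}, $VG$ has order $\le1$. On the open set where
$Y\ne0$, multiplicativity of principal symbols shows that $G$ has order
$0$, and so $G=0$ there. On the interior of the zero set of $Y$ we have
$X_\theta=0$, because $\lcf\theta,\theta\rcf=0$ by skew-symmetry. There
$\Delta\theta=0$ by \eqref{lap}, and so $V=0$. Thus $\Delta^2$ vanishes
on a dense open set, hence everywhere. \qed

\begin{proposition}\label{n3}
If $E$ is a vector space of dimension $2$ or $3$, every odd Poisson
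bracket on $\bigwedge E$ has a generator of square $0$.
\end{proposition}

\noindent{\it Proof.}
For $a,b\in E$, write $\lcf a,b\rcf=[a,b]_E+\omega(a,b)$, with
$[a,b]_E\in E$ and $\omega(a,b)\in\bigwedge^3E$. The linear part of the
Jacobi identity shows that $[~,~]_E$ is a Lie bracket. The linear form
$\mu(a)=\tr\,[a,\,\cdot\,]_E$ therefore vanishes on $[E,E]_E$.

Generators exist, and an odd derivation can take arbitrary even values
on a basis of $E$. So there is a generator with $\Delta a=\mu(a)$ for
all $a\in E$. Let $\Omega$ span the top exterior power. Then
$a\Omega=0$ and $\lcf a,\Omega\rcf=\mu(a)\Omega$, and \eqref{gen} gives
$a\,\Delta\Omega=0$ for all $a\in E$. Thus $\Delta\Omega$ is a multiple
of $\Omega$. It has the opposite parity, so $\Delta\Omega=0$. In
particular $\Delta$ vanishes on $\bigwedge^3E$. Finally
$\Delta^21=\Delta^2a=0$, and
$$
\Delta(ab)=-[a,b]_E-\omega(a,b)+\mu(a)b-\mu(b)a
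$$
gives $\Delta^2(ab)=-\mu([a,b]_E)=0$. \qed

\subsection{The supermanifold $\R^{0|n}$, $n\ge4$}\label{odd}

We name the odd coordinates
$$
\begin{array}{ll}
e,\theta_1,\theta_2,\theta_3&\text{if } n=4,\\
e,\theta_1,\theta_2,\theta_3,\theta_4&\text{if } n=5,\\
e,\theta_1,\theta_2,\theta_3,e',\zeta_1,\dots,\zeta_{n-5}
&\text{if } n\ge6.
\end{array}
$$
Terms that refer to an absent coordinate are to be omitted. Let
$r\in\{3,4\}$ be the number of coordinates $\theta_i$, let
$N_i=\theta_i\p_{\theta_i}$ and
$(\lambda_1,\dots,\lambda_4)=(2,1,1,1)$, and set
$$
h=\sum_i\lambda_iN_i,\qquad h'=\sum_j\zeta_j\p_{\zeta_j},\qquad
G=(2N_1-N_2)(N_3-N_4),
$$
$$
\Delta_0=h\,\p_e+h'\,\p_{e'}+e\,G.
$$
Since $N_i^2=N_i$, the operator $\Delta_0^2=hG=(6N_1-2N_2)(N_3-N_4)$
has order $2$. By Lemma \ref{known}(i), $\Delta_0$ generates an odd
Poisson bracket.

\begin{proposition}\label{n4}
This bracket has no generator of square $0$.
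\end{proposition}

\noindent{\it Proof.}
Suppose that $\Delta=\Delta_0+X$ has square $0$, where $X$ is an odd
derivation. Decompose $\Delta=\Delta_{-1}+\Delta_1+\cdots$ and
$X=X_{-1}+X_1+\cdots$ according to the exterior degree. Then
$$
\Delta_{-1}^2=0,\qquad \Delta_{-1}\Delta_1+\Delta_1\Delta_{-1}=0.
$$
We have $\Delta_{-1}^2(e\theta_i)=\lambda_iX_{-1}\theta_i$ and
$\Delta_{-1}^2(e'\zeta_j)=X_{-1}\zeta_j$. Hence, for some constants
$\kappa$ and $\kappa'$,
$$
\Delta_{-1}=(h+\kappa)\p_e+(h'+\kappa')\p_{e'},\qquad
\Delta_1=eG+X_1.
$$

Let $w$ be a monomial in the $\theta_i$ and $\zeta_j$, and denote by
$h(w)$, $h'(w)$, $G(w)$ the eigenvalues of $h$, $h'$, $G$ on $w$. Let
$\ell(w)$ and $\ell'(w)$ be the coefficients of $ew$ and $e'w$ in
$X_1w$. By the Leibniz rule, $\ell(w)$ is the sum of the numbers
$\ell(z)$ over the coordinates $z$ that occur in $w$, and similarly for
$\ell'$. Since $\Delta_{-1}w=0$, we have $\Delta_{-1}\Delta_1w=0$. The
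coefficient of $w$ in this equation is
\begin{equation}\label{cube}
(h(w)+\kappa)(G(w)+\ell(w))+(h'(w)+\kappa')\,\ell'(w)=0.
\end{equation}

Identify the monomials in the $\theta_i$ with the points
$(N_1,\dots,N_r)$ of the cube $\{0,1\}^r$. On it, $h$, $\ell$ and
$\ell'$ are linear functions. We claim that there is an affine function
$L$ such that
\begin{equation}\label{const}
(h+\kappa)(G+L)\ \text{ is constant on }\{0,1\}^r.
\end{equation}
For $n\le5$ this is \eqref{cube}. For $n\ge6$, put $c=\ell(\zeta_1)$
and $c'=\ell'(\zeta_1)$. Subtracting \eqref{cube} for $w$ from
\eqref{cube} for $w\zeta_1$ gives $\ell'=-c(h+\kappa)-(1+\kappa')c'$ on
the cube. Substituting this in \eqref{cube} gives \eqref{const}, with
$L=\ell-c\kappa'$.

Now let $y_i=\lambda_i(N_i-\frac12)$ for $i\le r$, and $y_4=0$ if
$r=3$. The square-free monomials in $y_1,\dots,y_r$ form a basis of the
functions on the cube, and each $y_i^2$ is a constant. In particular
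$y_1^2-y_2^2=\frac34$, and $d=y_3^2-y_4^2$ is a constant. Write
$$
h+\kappa=\kappa_0+\sum y_i,\qquad
G+L=(y_1-y_2)(y_3-y_4)+\sum m_iy_i+\nu,
$$
and note that
$$
\Bigl(\sum y_i\Bigr)(y_1-y_2)(y_3-y_4)=\tfrac34(y_3-y_4)+d(y_1-y_2).
$$
The coefficients of $y_1y_2$, $y_1y_3$ and $y_2y_3$ in \eqref{const}
give
$$
m_1+m_2=0,\qquad \kappa_0+m_1+m_3=0,\qquad -\kappa_0+m_2+m_3=0,
$$
so $m_3=0$. Those of $y_1$ and $y_2$ give
$d+\kappa_0m_1+\nu=-d+\kappa_0m_2+\nu=0$, so $\nu=0$. The coefficient
of $y_3$ is then $\frac34+\kappa_0m_3+\nu=\frac34$, which contradicts
\eqref{const}. \qed

\subsection{Supermanifolds with $m\ge1$ and $n\ge2$}\label{mixed}

\subsubsection{The bracket}
Any nonempty open subset of $M$ contains a chart $U$ isomorphic to
$\R^{m|n}$. Call its even coordinates $x,t_1,\dots,t_{m-1}$ and its odd
coordinates $\theta,\eta,\zeta_1,\dots,\zeta_{n-2}$. Let $\chi(x,t)$ be
a smooth function with compact support, equal to $1$ near the segment
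$[0,1]\times\{0\}$. Consider the vector fields
$$
Z=\chi\cdot\Bigl(x\p_x-\tfrac14\theta\p_\theta
-\sum_j\zeta_j\p_{\zeta_j}\Bigr),\qquad Q=(1-x)^3\p_\theta.
$$
Like $Q$, the fields $Q_1=[Z,Q]$ and $Q_2=[Z,Q_1]$ are multiples of
$\p_\theta$ by functions of $(x,t)$. Set
\begin{equation}\label{model}
\Delta_0=\eta Z^2+QZ+2\,\eta\p_\eta\,Q_1.
\end{equation}
The first term has square $0$. So has the sum of the other two, because
it lowers the degree in $\theta$ by one. Using
$Z^2Q=QZ^2+2Q_1Z+Q_2$, we obtain
$$
\Delta_0^2=\eta\bigl(Z^2QZ-(QZ+2Q_1)Z^2\bigr)=\eta\,Q_2Z,
$$
which has order $\le2$. By Lemma \ref{known}(i), $\Delta_0$ generates
an odd Poisson bracket with compact support in $U$. We extend it by
zero to $M$.

\begin{proposition}\label{m1}
This bracket has no generator of square $0$ on $U$, and hence none
on $M$.
\end{proposition}

We first treat the segment, in dimension $1|2$, and then reduce the
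proposition to that case.

\subsubsection{The obstruction in dimension $1|2$}
Let $S=C^\infty([0,1])$, and let
$\rho:{\mathcal A}(U)\to S[\theta,\eta]$ be the surjective homomorphism
that sets $t=\zeta=0$ and restricts $x$ to $[0,1]$. The vector fields
in \eqref{model} are tangent to $\{t=\zeta=0\}$. Hence
$\rho\Delta_0=\overline\Delta_0\rho$ for a differential operator
$\overline\Delta_0$ on $S[\theta,\eta]$, and $\rho$ preserves the
brackets generated by $\Delta_0$ and $\overline\Delta_0$.

For $0<x\le1$ we use the coordinates $s=\ln x$, $\xi=x^{1/4}\theta$ and
$\eta$, and a prime denotes $d/ds=x\,d/dx$. Then $Z$ becomes $\p_s$ and
$Q$ becomes $v\p_\xi$, where
$$
v=x^{1/4}(1-x)^3=-s^3+O(s^4)\qquad(s\to0).
$$
Thus
$$
\overline\Delta_0=\eta\,\p_s^2+v\,\p_\xi\p_s+2v'\,\eta\p_\eta\,\p_\xi.
$$

\begin{lemma}\label{cas}
On $0<x<1$, every Casimir of $S[\theta,\eta]$ is a linear combination
of $1$ and $v^{-2}\eta$ with constant coefficients.
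\end{lemma}

\noindent{\it Proof.}
A Casimir $f_0+f_1\xi+f_2\eta+f_3\eta\xi$ is annihilated by
$$
[\overline\Delta_0,\xi]=v\p_s+2v'\eta\p_\eta\qquad\text{and}\qquad
[\overline\Delta_0,s]=2\eta\p_s+v\p_\xi.
$$
The first condition gives $f_0'=(v^2f_2)'=0$. The second then gives
$f_1=f_3=0$. \qed

\begin{lemma}\label{seg}
There is no odd vector field $Y$ on $S[\theta,\eta]$ such that
$(\overline\Delta_0+Y)^2=0$.
\end{lemma}

\noindent{\it Proof.}
Suppose that $\Delta=\overline\Delta_0+Y$ has square $0$. On $0<x\le1$,
write
$$
Ys=c\,\xi+a\,\eta,\qquad Y\xi=\alpha+b\,\eta\xi,\qquad
Y\eta=\beta+\gamma\,\eta\xi.
$$
Since $Ys=x^{-1}Yx$ and $Y\xi=x^{1/4}Y\theta+\frac14(Ys)\xi$, we have
\begin{equation}\label{growth}
a,\,b\in x^{-1}S,\qquad \alpha\in x^{1/4}S.
\end{equation}
Introduce the ordinary differential operators
$$
G_0=\p_s^2+a\p_s,\quad G_1=G_0+b,\quad
V_0=v\p_s+\alpha,\quad V_1=V_0+2v'.
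$$
For any function $f(s)$,
$$
\Delta f=\xi\,cf'+\eta\,G_0f,\quad
\Delta(\xi f)=V_0f+\eta\xi\,G_1f,\quad
\Delta(\eta\xi f)=\xi\,\beta f-\eta\,V_1f.
$$
The coefficient of $\eta$ in $\Delta^2(\xi f)=0$ gives $G_0V_0=V_1G_1$.
The terms of orders $1$ and $0$ in this identity are
$$
v''+2\alpha'=(av)'+bv,\qquad
\alpha''+a\alpha'=vb'+(\alpha+2v')b.
$$
In terms of $p=\alpha'-bv$ and $q=v'+\alpha-av$, these two equations
read
\begin{equation}\label{pq}
q'=-p,\qquad p'=bq-ap.
\end{equation}
It follows that $C=\alpha q-vp$ is a constant, because
$$
C'=(\alpha'-bv)q-(\alpha+v'-av)p=0.
$$

We examine $C$ at the two ends of the segment. The operator $x\,d/dx$
preserves each space $x^\nu S$. So \eqref{growth} gives
$p,q\in x^{-3/4}S$ and $C\in x^{-1/2}S$. Thus $Cx^{1/2}$ is smooth at
$x=0$, which forces $C=0$.

At $x=1$ we have $v=v'=v''=0$ and $v'''=-6$. At that point, the
definitions of $C$, $p$ and $q$ give
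$$
C=\alpha^2,\qquad q=\alpha,\qquad q'=\alpha'=p,\qquad
q''=\alpha''-6=p'-6.
$$
From $C=0$ we get $q=0$ there. The first equation of \eqref{pq} gives
$p=0$, and the second gives $p'=0$. Hence $q''=-6$ at $x=1$. But
differentiating the first equation gives $q''=-p'=0$, a
contradiction. \qed

\subsubsection{Proof of Proposition \ref{m1}}
Suppose that $\Delta=\Delta_0+X$ has square $0$, where $X$ is an odd
vector field on $U$. The sections $t_i$ and $x\zeta_j$ are annihilated
by $Z$, $Q$ and $\p_\eta$, so their graded commutators with $\Delta_0$
vanish. They are therefore Casimirs, and $\Delta_0$ annihilates them.
Since $\Delta$ preserves Casimirs, $Xt_i$ and $X(x\zeta_j)$ are
Casimirs. So are their images under $\rho$.

We apply Lemma \ref{cas}. The odd Casimir $\rho(Xt_i)$ is a constant
multiple of $v^{-2}\eta$ with bounded coefficient, so it vanishes. The
even Casimir $\rho(X(x\zeta_j))=x\,\rho(X\zeta_j)$ is a constant that
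vanishes at $x=0$, so $\rho(X\zeta_j)=0$. By the chain rule,
$\rho X=Y\rho$, where
$$
Y=\rho(Xx)\,\p_x+\rho(X\theta)\,\p_\theta+\rho(X\eta)\,\p_\eta.
$$
As $\rho$ is surjective, $(\overline\Delta_0+Y)^2=0$. This contradicts
Lemma \ref{seg}. \qed

\medskip

The proof of Theorem \ref{main} is now complete.

\medskip

\noindent{\it Remark.}
The cut-off serves only to extend the bracket to $M$. With $\chi=1$,
the same proof gives a bracket on $\R^{m|n}$ with polynomial
coefficients and with no smooth generator of square $0$.

\section{Divergence operators and generators of the
Krasil'shchik-Schouten bracket}\label{s3}

In this section $\A$ is any graded commutative algebra, graded by
${\mathbb Z}_2$ or by ${\mathbb Z}$. No finiteness or smoothness is
assumed.

\subsection{Multiderivations}
Let $\X^0=\A$, and $\X^p=0$ for $p<0$. For $p\ge1$, let $\X^p$ be
spanned by the homogeneous, graded skew-symmetric $p$-linear maps
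$\A^p\to\A$ that are derivations in the last argument, and hence in
each argument. Thus $\X^1=\Der\A$. A homogeneous $P\in\X^p$ has
bidegree $(p,|P|)$. For $f\in\A$, the {\it interior product}
$i_f:\X^p\to\X^{p-1}$ is $i_fP=(-1)^{|f||P|}P(f,\dots)$, with $i_f=0$
on $\A$. It satisfies
\begin{equation}\label{int}
i_fi_g=-(-1)^{|f||g|}i_gi_f,\qquad
i_{fg}=f\,i_g+(-1)^{|f||g|}g\,i_f.
\end{equation}
For $p\ge1$, an element $P\in\X^p$ is determined by the map
$f\mapsto i_fP$. Conversely, a homogeneous linear map
$f\mapsto P_f\in\X^{p-1}$ arises in this way if and only if
\begin{equation}\label{crit}
\begin{array}{ll}
P_{fg}=fP_g+(-1)^{|f||g|}gP_f&\text{when } p=1,\\[2pt]
i_gP_f=-(-1)^{|f||g|}i_fP_g&\text{when } p\ge2.
\end{array}
\end{equation}

The space $\X=\bigoplus_p\X^p$ is a bigraded Gerstenhaber algebra
\cite{Kr}; see also \cite[\S3]{V}. Its product $\wedge$ extends that of
$\A$, and its bracket, of bidegree $(-1,0)$, satisfies
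$\lcf f,P\rcf=-i_fP$ and $\lcf D,f\rcf=D(f)$ for $D\in\X^1$. The two
operations are determined recursively by
\begin{align}
i_f(P\wedge Q)&=i_fP\wedge Q+(-1)^{p+|f||P|}P\wedge i_fQ,
\label{prod}\\
i_f\lcf P,Q\rcf&=\lcf i_fP,Q\rcf+(-1)^{p-1+|f||P|}\lcf P,i_fQ\rcf,
\label{brk}
\end{align}
for $P\in\X^p$. (The references write these recursions from the right,
which amounts to multiplying $P\in\X^p$ by $(-1)^{p(p-1)/2}$.)

\begin{definition}
A {\em generator} of this bracket is a linear operator $\delta$ on
$\X$, of bidegree $(-1,0)$, such that, for $P\in\X^p$ and $Q\in\X$,
\begin{equation}\label{bigen}
\lcf P,Q\rcf=(-1)^p\bigl(\delta(P\wedge Q)-\delta P\wedge Q
-(-1)^pP\wedge\delta Q\bigr).
\end{equation}
It is {\em normalized} if $i_f\delta+\delta i_f=0$ for all $f\in\A$.
\end{definition}

\subsection{The extension of a divergence operator}
For an ordinary manifold, it is observed in \cite[\S3.4.4]{KSM} that
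the relation with the interior products characterizes the generator
recursively. We use that relation as a definition. This avoids writing
multiderivations in terms of products of derivations, which is not
always possible.

\begin{theorem}\label{conj}
{\rm (i)} For every divergence operator on $\A$, there is a unique
normalized generator $\delta$ equal to $-\ddiv$ on $\X^1$. This is a
bijection from divergence operators to normalized generators.

{\rm (ii)} The restriction $K:\X^2\to\A$ of $\delta^2$ is $\A$-linear,
and $K(D_1\wedge D_2)={\mathcal R}^{\ddiv}(D_1,D_2)$.

{\rm (iii)} Every generator of square $0$ is normalized. Under the
bijection {\rm (i)}, these generators correspond to the divergence
operators with $K=0$.

{\rm (iv)} If the algebra $\X$ is generated by $\X^0$ and $\X^1$, then
every generator is normalized, and $K=0$ if and only if $\ddiv$ is
flat.
\end{theorem}

\noindent{\it Proof.}
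(i) We must take $\delta=0$ on $\X^0$ and $\delta=-\ddiv$ on $\X^1$.
The relation $i_f\delta=-\delta i_f$ holds on these two spaces for
reasons of degree. Let $p\ge2$, and assume that $\delta$ has been
defined, and satisfies this relation, on $\X^q$ for $q<p$. For
$P\in\X^p$, the element $\delta P\in\X^{p-1}$ must satisfy
$$
i_f\,\delta P=P_f,\qquad\text{where } P_f=-\delta\,i_fP.
$$
This proves uniqueness. For existence, we check \eqref{crit}. If
$p\ge3$, then $i_gP_f=\delta\,i_gi_fP$ has the required symmetry by
\eqref{int}. If $p=2$, then $P_f=\ddiv(i_fP)$. Equation \eqref{div}
says that $\ddiv(fD)=f\ddiv D+i_fD$, so
$$
P_{fg}=fP_g+(-1)^{|f||g|}gP_f
+\bigl(i_fi_g+(-1)^{|f||g|}i_gi_f\bigr)P.
$$
The last term vanishes by \eqref{int}. Thus $\delta$ is defined on all
of $\X$.

Let $\Phi(P,Q)$ denote the right-hand side of \eqref{bigen}, and put
$\sigma=(-1)^{p+|f||P|}$. By \eqref{prod} and the normalization,
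\begin{align*}
i_f\,\delta(P\wedge Q)&=-\delta(i_fP\wedge Q)
-\sigma\,\delta(P\wedge i_fQ),\\
i_f(\delta P\wedge Q)&=-\delta i_fP\wedge Q
-\sigma\,\delta P\wedge i_fQ,\\
i_f(P\wedge\delta Q)&=i_fP\wedge\delta Q-\sigma\,P\wedge\delta i_fQ.
\end{align*}
Therefore $i_f\Phi(P,Q)=\Phi(i_fP,Q)-\sigma\,\Phi(P,i_fQ)$, which is
the recursion \eqref{brk}. Moreover $\Phi(f,g)=0$, and \eqref{div}
gives $\Phi(f,D)=-i_fD$ and $\Phi(D,f)=D(f)$. By induction on $p+q$,
$\Phi$ equals the bracket on $\X^p\times\X^q$. So $\delta$ is a
generator.

Conversely, for any generator $\delta$, the case $P=f$ of \eqref{bigen}
is
\begin{equation}\label{comm}
\delta(fQ)=f\,\delta Q-i_fQ.
\end{equation}
For $Q\in\X^1$, this says that $-\delta|_{\X^1}$ is a divergence
operator.

(ii) Applying \eqref{comm} twice, we find that, for any generator,
\begin{equation}\label{lin}
\delta^2(fQ)-f\,\delta^2Q=-(i_f\delta+\delta i_f)Q.
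\end{equation}
Hence $K$ is $\A$-linear. By \eqref{bigen},
$$
\delta(D_1\wedge D_2)=-[D_1,D_2]-(\ddiv D_1)D_2
+(-1)^{|D_1||D_2|}(\ddiv D_2)D_1.
$$
Applying $-\ddiv$ and using \eqref{div}, we obtain
${\mathcal R}^{\ddiv}(D_1,D_2)$.

(iii) The first assertion follows from \eqref{lin}. If $\delta$ is
normalized, $\delta^2$ commutes with every $i_f$. So if it vanishes on
$\X^2$, it vanishes on each $\X^p$, by induction on $p$.

(iv) Two generators that agree on $\X^1$ differ by a derivation of $\X$
that vanishes on $\X^0$ and $\X^1$. Under the hypothesis they are
equal. The last assertion follows from (ii). \qed

\subsection{Failure of uniqueness}
Theorem \ref{conj} proves the existence part of the conjecture for all
algebras. We now show that both conclusions of part (iv) can fail when
its hypothesis is dropped.

\begin{theorem}\label{fifty}
There is a purely even, finite-dimensional algebra $\A$ with the
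following properties.

{\rm (i)} It has a flat divergence operator, $\ddiv$, such that no
generator extending $-\ddiv$ has square $0$.

{\rm (ii)} For each divergence operator on $\A$, infinitely many
generators extend $-\ddiv$.
\end{theorem}

Let $F=x^5+y^5+x^3y^3$, and let
$$
B=\Bbbk[x,y]\big/\bigl((F)+(x,y)^7\bigr),\qquad \A=B\oplus B^*.
$$
Here the dual space $B^*$ has its natural $B$-module structure and is
an ideal of square $0$ in $\A$. Let ${\mathfrak n}=(x,y)\subset B$. The
algebra $\A$ is local, with nilpotent maximal ideal
${\mathfrak m}={\mathfrak n}\oplus B^*$.

\begin{lemma}\label{omega}
The $\A$-linear map $\omega:\X^2\to\A$ given by
$\omega(P)=x^3y^2P(x,y)$ is not zero, but it vanishes on
$\X^1\wedge\X^1$.
\end{lemma}

\noindent{\it Proof.}
A derivation of $B$ lifts to a polynomial vector field $a\p_x+b\p_y$
such that, for some polynomial $u$,
$$
a\,(5x^4+3x^2y^3)+b\,(5y^4+3x^3y^2)\equiv uF\pmod{(x,y)^7}.
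$$
The terms of degree $4$ show that $a(0)=b(0)=0$. Those of degree $5$
show that the linear parts of $a$ and $b$ are $u(0)x/5$ and $u(0)y/5$.
The coefficient of $x^3y^3$ then gives $\frac65u(0)=u(0)$. Hence
$a,b\in(x,y)^2$.

If $D\in\Der\A$, the $B$-component of $D|_B$ is a derivation of $B$.
Thus $Dx$ and $Dy$ lie in ${\mathfrak n}^2\oplus B^*$. Since
$x^3y^2{\mathfrak n}^2=0$ and $(B^*)^2=0$, we get
$x^3y^2D_1(x)D_2(y)=0$ for all $D_1,D_2\in\Der\A$. So $\omega$ vanishes
on $\X^1\wedge\X^1$.

Modulo $(x,y)^6$, the ideal $I=(F,F_x,F_y)+(x,y)^6$ of $\Bbbk[x,y]$ is
spanned by $F_x$, $F_y$, $x^5$, $x^4y$, $xy^4$ and $y^5$. It does not
contain $x^3y^2$. Choose $\lambda\in B^*$ vanishing on the image of
$I$, with $\lambda(x^3y^2)=1$. For $f,g\in B$ and $\phi,\psi\in B^*$,
set
$$
P(f+\phi,\,g+\psi)=(f_xg_y-f_yg_x)\,\lambda.
$$
The partial derivatives are well defined modulo $I$, and $I\lambda=0$.
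So $P$ is a well-defined element of $\X^2$, and
$\omega(P)=x^3y^2\lambda\ne0$. \qed

\medskip

\noindent{\it Proof of Theorem \ref{fifty}.}
(i) Let $T(f+\phi)=\phi(1)$. The bilinear form $T(ab)$ on $\A$ is
nondegenerate. As in \cite[\S2.2]{KV2}, the formula
$T(a\ddiv_0D)=-T(Da)$ defines a divergence operator. Let $\delta_0$ and
$K_0$ be the operators attached to it by Theorem \ref{conj}. Since
$T\circ\ddiv_0=0$, we have $T\circ K_0=0$. As $K_0$ is $\A$-linear,
nondegeneracy gives $K_0=0$, and so $\delta_0^2=0$.

Put $g=\frac14x^4y^2$ and $\ddiv D=\ddiv_0D+g\,D(y)$. The normalized
generator of this divergence operator is $\delta=\delta_0-g\,i_y$. By
\eqref{comm}, $\delta^2=i_gi_y$, and therefore
$$
K(P)=P(y,g)=-\omega(P).
$$
By Lemma \ref{omega} and Theorem \ref{conj}(ii), $\ddiv$ is flat while
$K\ne0$. Theorem \ref{conj}(iii) now gives the assertion.

(ii) It is enough to find a nonzero derivation $\vartheta$ of
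$(\X,\wedge)$, of bidegree $(-1,0)$, that vanishes on $\X^1$. Any
multiple of it can then be added to a generator.

By Lemma \ref{omega}, the module $\X^2/(\X^1\wedge\X^1)$ is nonzero.
Since ${\mathfrak m}$ is nilpotent, there is a nonzero linear form
$\ell$ on $\X^2$ that vanishes on ${\mathfrak m}\X^2+\X^1\wedge\X^1$.
Let $\varepsilon\in B^*$ be evaluation at the origin, so that
${\mathfrak m}\varepsilon=0$. The formula
$D_0(f+\phi)=f_x(0)\,\varepsilon$ defines a nonzero derivation of $\A$.
Set $\vartheta(P)=\ell(P)D_0$ for $P\in\X^2$, and $\vartheta=0$ on the
other spaces $\X^p$.

Every derivation $D$ of $\A$ takes its values in ${\mathfrak m}$.
Indeed, if $a^k=0\ne a^{k-1}$, then $ka^{k-1}Da=0$, so $Da$ is not
invertible. The same therefore holds for all elements of $\X^p$,
$p\ge1$. Let
${\mathfrak M}={\mathfrak m}\oplus\bigoplus_{p\ge1}\X^p$. The values of
a product of multiderivations are sums of products of their values, so
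${\mathfrak M}\wedge D_0=0$. Also
$\vartheta({\mathfrak M}\wedge{\mathfrak M})=0$, by the choice of
$\ell$. Both sides of the Leibniz rule for $\vartheta$ thus vanish on
${\mathfrak M}\times{\mathfrak M}$. Since $\X=\Bbbk\oplus{\mathfrak M}$
and $\vartheta(1)=0$, $\vartheta$ is a derivation. \qed

\end{document}
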